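\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A characterization of the reverse Riesz inequality]{A characterization of the reverse Riesz inequality and its range on manifolds with quadratically decaying curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 58J35, 31C15}
\keywords{Riesz transform, reverse Riesz inequality, Lusin approximation, capacity, Ricci curvature}

\begin{abstract}
We determine when the reverse Riesz inequality holds for $1<p<2$. First, on an arbitrary complete manifold, we show that it is equivalent to a Lusin-type approximation property. Consequently, it follows from its weak type version and is invariant under quasi-isometries. Next, for manifolds with quadratically decaying Ricci curvature and a weak volume comparison, we reduce this property to a comparison between the $p$-resistance and the $2$-resistance of two balls. For doubling manifolds with relatively connected ends, the inequality then fails exactly on an explicit interval of exponents. Finally, on such manifolds, we improve the restricted weak type endpoint estimate for the Riesz transform to boundedness on $L^{\nu,1}$.
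\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a complete, connected, non-compact Riemannian manifold with nonnegative Laplace--Beltrami operator $\Delta$. We write $|E|$ for the volume of a set, $f_E$ for the mean of $f$ on $E$, and $V(x,t)=|B(x,t)|$. Strichartz \cite{S} asked how much of the identity $\|\Delta^{1/2}f\|_2=\|\nabla f\|_2$ survives in $L^p$. The question splits into the Riesz inequality
\begin{equation}\tag{$\mathrm R_p$}\label{R}
\|\nabla f\|_p\le C\|\Delta^{1/2}f\|_p,\qquad f\in C_c^\infty(M),
\end{equation}
and the reverse Riesz inequality
\begin{equation}\tag{$\mathrm{RR}_p$}\label{RR}
\|\Delta^{1/2}f\|_p\le C\|\nabla f\|_p,\qquad f\in C_c^\infty(M).
\end{equation}
By duality, \eqref{R} implies $(\mathrm{RR}_{p'})$; see \cite{CD}. Building on an obstacle method of Ouyang, Spector and Stockdale \cite{OSS}, Chen, Jiang, Li and Li \cite{CJLL} recently proved \eqref{R} for $1<p\le2$ on every complete manifold. Hence \eqref{RR} always holds for $2\le p<\infty$, and only $1<p<2$ is at issue. In that range it fails on Vicsek manifolds \cite{CCFR}. On the other hand, Auscher and Coulhon \cite{AC} proved it for $p>q$ under volume doubling and an $L^q$-Poincar\'e inequality.

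Manifolds with quadratically decaying curvature are the standard setting in which Poincar\'e inequalities break down. Fix $o\in M$, and put $r(x)=d(o,x)$, $\rho=1+r$ and $V(R)=V(o,R)$. We consider the conditions
\begin{gather}
\mathrm{Ric}_x\ge-\delta^2\rho(x)^{-2},\qquad x\in M,\tag{QD}\label{QD}\\
V(R)\le CV(x,R/2),\qquad r(x)=R\ge1,\tag{VC}\label{VC}\\
V(x,R)\ge c\,(R/t)^\nu\,V(x,t),\qquad x\in M,\quad R\ge t>0.\tag{$\mathrm{RD}_\nu$}\label{RD}
\end{gather}
When the last one is assumed only at $x=o$, we call it $(\mathrm{RD}^o_\nu)$. Following Carron \cite{C}, a manifold with finitely many ends satisfies (RCE) if there is $\theta\in(0,1)$ with the following property. Every $x$ with $R=r(x)\ge1$ is joined, by a path of length at most $R/\theta$ in $B(o,R/\theta)\setminus B(o,\theta R)$, to the initial point of a geodesic ray that avoids $B(o,R)$. Now fix rays $c_1,\dots,c_\ell$ issuing from $o$, one in each end. We say that $(\mathrm{RCE}^*)$ holds if the path can be made to end at one of the points $c_i(R)$. Carron gives this as an alternative form of his definition \cite[Section~2.4]{C}. We keep the two apart because one of our examples satisfies only the first.

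Under \eqref{QD}, \eqref{VC}, (RCE) and $(\mathrm{RD}_\nu^o)$ with $\nu>2$, Carron proved \eqref{R} for $1<p<\nu$, and He \cite[Theorem~1.1]{He} added the endpoint bound $\nabla\Delta^{-1/2}:L^{\nu,1}\to L^{\nu,\infty}$. For the reverse inequality, Devyver and Russ \cite{DR} obtained the whole range under \eqref{RD} with $\nu>2$. Assuming \eqref{RD} with $\nu>1$ only, He showed that on the interval $(1,\nu)$ it is equivalent to Hardy's inequality. With bounded geometry, he proved it for $p\in(1,\nu)\cup[2,\infty)$; see \cite[Theorems~1.2 and~1.3]{He}. More recently, he established stability under gluing \cite{HeGlue}, and the estimate
\[
\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p+\|f/\sigma\|_p
\]
on every complete manifold \cite[Theorem~A]{HeNew}. Here $\sigma$ is a curvature scale, comparable to $\rho$ under \eqref{QD}. Thus Hardy's inequality is always sufficient. It is not necessary, and these results leave the exponents $\nu\le p<2$ undecided. On a one-dimensional model with two ends, the inequality was obtained in \cite{HeLine} for almost every $p$. Sharp results for Grushin type operators, which we do not consider, are in \cite{HeGrushin}.

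Our first result is a necessary and sufficient condition on an arbitrary manifold. For $f\in W^{1,2}(M)$ and $m\ge0$, let
\[
e_f(m)=\inf\big\{\|\nabla g\|_2:\ g\in W^{1,2}(M),\ |\{f\ne g\}|\le m\big\}.
\]
This measures how far the energy of $f$ can be lowered by changing $f$ on a set of volume $m$. Throughout the paper, $\gamma=\frac1p-\frac12$.

\begin{theorem}\label{T1}
Let $M$ be a complete Riemannian manifold and $1<p<2$. Then, with constants depending only on $p$,
\begin{equation}\label{norm}
\|\Delta^{1/2}f\|_p^p\simeq\int_0^\infty\Big(\frac{e_f(m)}{\sqrt m}\Big)^p\,dm,\qquad f\in W^{1,2}(M).
\end{equation}
Moreover, the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item \eqref{RR} holds;
\item $\|\Delta^{1/2}f\|_{(p,\infty)}\le C\|\nabla f\|_p$ for all $f\in C_c^\infty(M)$;
\item $e_f(m)\le Cm^{-\gamma}\|\nabla f\|_p$ for all $f\in C_c^\infty(M)$ and $m>0$.
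\end{enumerate}
In particular, \eqref{RR} is invariant under quasi-isometries, that is, under bi-Lipschitz changes of the metric.
\end{theorem}

Here $\|\cdot\|_{(p,q)}$ is the Lorentz quasi-norm. Condition (iii) involves neither the Laplacian nor the heat kernel. Under \eqref{QD}, it can be tested on pairs of balls. Put
\[
s(x)=\rho(x)/1000,\qquad B_x=B(x,s(x)),\qquad v(x)=|B_x|,
\]
and define the $q$-resistance
\[
\Res_q(x,y)=\sup\big\{|f_{B_x}-f_{B_y}|:\ f\in C_c^\infty(M),\ \|\nabla f\|_q\le1\big\}.
\]
We replace \eqref{VC} by the weak volume comparison
\begin{equation}\tag{WVC}\label{WVC}
|\{x\in M:\ v(x)\le m\}|\le Cm,\qquad m>0.
\end{equation}
Under \eqref{QD}, this follows from \eqref{VC}. It also allows non-doubling manifolds whose ends grow at different rates.

\begin{theorem}\label{T2}
Let $M$ satisfy \eqref{QD} and \eqref{WVC}, and let $1<p<2$. Then \eqref{RR} holds if and only if for every $K\ge1$ there is $C_K$ such that
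\begin{equation}\tag{$\mathrm{RC}_p$}\label{RC}
v(x)^{1/p}\Res_p(x,y)\le C_K\,v(x)^{1/2}\Res_2(x,y)
\end{equation}
whenever $B_x\cap B_y=\emptyset$ and $K^{-1}\le v(x)/v(y)\le K$.
\end{theorem}

Compared with \cite[Theorem~1.2]{He}, this covers every $p\in(1,2)$ and requires neither doubling, nor \eqref{RD}, nor (RCE). It also lets us compute the range. For a positive function $W$ on $[1,\infty)$, let $\alpha(W)$ be the supremum of all $a$ with $W(R)/W(t)\gtrsim(R/t)^a$ for $R\ge t\ge1$. Let $\beta(W)$ be the infimum of all $a$ for which the opposite bound holds. These are the Matuszewska indices of $W$. Set
\[
H(R)=1+\int_1^R\frac{t\,dt}{V(t)}.
\]

\begin{theorem}\label{T3}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Under \eqref{QD}, \eqref{VC} and $(\mathrm{RCE})$, inequality \eqref{RR} holds for every $p\in(1,2)$ outside $[\alpha(V),\beta(V)]$.
\item Assume \eqref{QD}, \eqref{VC} and $(\mathrm{RCE}^*)$. If $M$ has at least two ends, then \eqref{RR} fails if and only if
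\[
1<p<2\qquad\text{and}\qquad\alpha(H)\le2-p\le\beta(H).
\]
If $M$ has one end, then \eqref{RR} holds for all $1<p<\infty$.
\item For each $\nu\in(1,2)$ there is a manifold with bounded geometry, satisfying \eqref{QD}, \eqref{VC}, \eqref{RD} and $(\mathrm{RCE})$, on which \eqref{RR} fails for every $p\in[\nu,2)$.
\end{enumerate}
\end{theorem}

Part (i) contains \cite[Theorem~1.3]{He}, and (iii) shows that the range there cannot be enlarged under its hypotheses. The case $p<\alpha(V)$ of (i) is essentially known from \cite{He,HeNew}, and the one-ended case of (ii) follows from \cite{AC,C}. With several ends, (ii) gives the whole range as soon as $H$ is bounded. If instead $V(R)\simeq R^d$ with $1<d<2$, it gives failure at the single exponent $p=d$.

Our last result concerns the Riesz transform itself.

\begin{theorem}\label{T4}
Let $M$ satisfy \eqref{QD}, \eqref{VC}, $(\mathrm{RCE}^*)$ and $(\mathrm{RD}^o_\nu)$ with $\nu>2$. Then
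\[
\|\nabla\Delta^{-1/2}f\|_{(\nu,1)}\le C\|f\|_{(\nu,1)},\qquad f\in C_c^\infty(M).
\]
\end{theorem}

This replaces $L^{\nu,\infty}$ by $L^{\nu,1}$ in \cite[Theorem~1.1]{He}. We prove it only under $(\mathrm{RCE}^*)$, not under (RCE). The bound was known for connected sums with product ends, where no larger space $L^{\nu,q}$ is mapped into $L^{\nu,\infty}$; see \cite{HeEnd}.

Let us comment on the method. One half of \eqref{norm} comes from the obstacle decomposition of \cite{OSS,CJLL}, combined with a convexity argument in the manner of Brezis and Strauss \cite{BS}. The other half rests on a Kato-type inequality: $\Delta^{1/2}u$ has no more mass outside the support of $u$ than on it. This takes the place of off-diagonal heat kernel estimates. Condition (iii) looks like a weak type bound only, and we upgrade it by averaging over neighbouring scales, in the spirit of Perron's argument for exponential dichotomies.

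\section{Preliminaries}\label{S2}

All functions are real-valued. We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ for a two-sided bound. For a function $F$ with decreasing rearrangement $F^*$, put
\[
F^{**}(m)=\frac1m\int_0^mF^*(t)\,dt=\frac1m\sup_{|E|\le m}\int_E|F|.
\]
The function $e_f$ is nonincreasing, and
\begin{equation}\label{subadd}
e_f(0)=\|\nabla f\|_2,\qquad e_{f+h}(m+m')\le e_f(m)+e_h(m').
\end{equation}

Let $A=\Delta^{1/2}$. Its domain is $W^{1,2}(M)$, in which $C_c^\infty(M)$ is dense by completeness, and $\|Au\|_2=\|\nabla u\|_2$. By subordination, $Q_t=e^{-tA}$ is symmetric and sub-Markovian, hence contractive on $L^1$.

\begin{lemma}\label{markov}
Let $u\in W^{1,2}(M)$.
\begin{enumerate}[label=(\roman*)]
\item If $\psi$ is nondecreasing and Lipschitz with $\psi(0)=0$, then $\langle Au,\psi(u)\rangle\ge0$.
\item If $|\{u\ne0\}|\le m$, then $\|Au\|_1\le2\sqrt m\,\|\nabla u\|_2$.
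\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{markov}]
We use that $(u-Q_tu)/t\to Au$ in $L^2$ as $t\to0$. Part (i) is standard. If $\Psi$ is the primitive of $\psi$ vanishing at $0$, convexity and Jensen's inequality give
\[
\langle u-Q_tu,\psi(u)\rangle\ge\int\Psi(u)-\int\Psi(Q_tu)\ge\int\Psi(u)-\int Q_t\Psi(u)\ge0.
\]
For (ii), let $\Omega=\{u\ne0\}$. Then $u\in L^1$, and $\|Q_tu\|_1\le\|u\|_1$ yields
\[
\int_{M\setminus\Omega}|u-Q_tu|=\int_{M\setminus\Omega}|Q_tu|\le\int_\Omega\big(|u|-|Q_tu|\big)\le\int_\Omega|u-Q_tu|.
\]
Divide by $t$ and apply Fatou's lemma. We get $\|Au\|_1\le2\int_\Omega|Au|\le2\sqrt m\|Au\|_2$.
\end{proof}

For the rest of this section, assume \eqref{QD}. On $B(x,\rho(x)/2)$ the Ricci curvature is at least $-4\delta^2\rho(x)^{-2}$. By the Bishop--Gromov theorem, $V(x,2t)\lesssim V(x,t)$ for $t\le\rho(x)/4$. By Buser's inequality (see \cite[Chapter~5]{SC}), every ball $B=B(x,t)$ with $t\le\rho(x)/10$ satisfies
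\begin{equation}\label{poinc}
\|f-f_B\|_{L^q(B)}\lesssim t\|\nabla f\|_{L^q(B)},\qquad1\le q\le2.
\end{equation}
In particular, if $d(x,y)\le20s(x)$, then $s(x)\simeq s(y)$, $v(x)\simeq v(y)$ and
\begin{equation}\label{step}
|f_{B_x}-f_{B_y}|\lesssim s(x)v(x)^{-1/q}\|\nabla f\|_{L^q(30B_x)}.
\end{equation}
By density, compactly supported Lipschitz functions may be used in the definition of $\Res_q$. Testing with $(s(x)-d(x,\cdot))_+$ gives
\begin{equation}\label{lower}
\Res_2(x,y)\gtrsim s(x)v(x)^{-1/2}\qquad\text{if }B_x\cap B_y=\emptyset.
\end{equation}

Choose a maximal family of points $x_i$ for which the balls $\frac14B_{x_i}$ are disjoint. Write $B_i$, $s_i$, $v_i$ for $B_{x_i}$, $s(x_i)$, $v(x_i)$. The balls $\frac35B_i$ cover $M$, and the balls $100B_i$ form a locally finite family with bounded overlap. Hence there is a Lipschitz partition of unity $\{\psi_i\}$ with $\psi_i\ge0$, $\operatorname{supp}\psi_i\subset B_i$ and $|\nabla\psi_i|\lesssim1/s_i$.

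If \eqref{VC} holds as well, then $M$ is doubling and satisfies $(\mathrm{RD}_{\nu_0})$ for some $\nu_0>0$; see \cite[Proposition~4.7 and Lemma~2.10]{GS}. Then $v(x)\simeq V(\rho(x))$. Since $|\{x:V(r(x))\le m\}|\le m$, condition \eqref{WVC} follows.

\section{From Square Roots to Lusin Approximation}

In this section we prove \eqref{norm}. Put $\Lambda_f(m)=m^{-1/2}e_f(m)$, a nonincreasing function of $m$.

\begin{proposition}\label{rearr}
Let $f\in W^{1,2}(M)$, $F=Af$ and $m>0$. Then, with an absolute constant $C$,
\begin{align}
F^{**}(m)&\le\frac Cm\int_0^m\Lambda_f(t)\,dt,\label{up}\\
\Lambda_f(m)^2&\le16F^{**}(m)^2+\frac2m\int_m^\infty F^*(t)^2\,dt.\label{down}
\end{align}
\end{proposition}

\begin{proof}[Proof of \eqref{up}]
Let $\epsilon>0$ and $m_j=2^{-j}m$ for $j\ge0$. Choose $g_j\in W^{1,2}(M)$ with $|\{f\ne g_j\}|\le m_j$ and $\|\nabla g_j\|_2\le e_f(m_j)+\epsilon$. By Lemma~\ref{markov}(ii),
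\[
\|A(g_{j+1}-g_j)\|_1\le4\sqrt{2m_j}\,\big(e_f(m_{j+1})+\epsilon\big),
\]
and $\|A(f-g_j)\|_1\le2\sqrt{m_j}\,(2\|\nabla f\|_2+\epsilon)\to0$. Summing over $j$, we obtain
\[
\|A(f-g_0)\|_1\lesssim\int_0^m\Lambda_f+\epsilon\sqrt m.
\]
If $|E|\le m$, then $\int_E|Ag_0|\le\sqrt m\,(e_f(m)+\epsilon)\le\int_0^m\Lambda_f+\epsilon\sqrt m$. Add the two bounds and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{down}]
We may assume $f\ne0$. Fix $\kappa>0$ and put $F_\kappa=(A+\kappa)f$. Let $\lambda^2>0$ be the right side of \eqref{down} with $F_\kappa$ in place of $F$. That expression is continuous with respect to the $L^2$ norm, and $F_\kappa\to F$ as $\kappa\to0$. It therefore suffices to show $e_f(m)\le\lambda\sqrt m$.

As in \cite{CJLL}, we solve a penalized obstacle problem. For $\epsilon>0$, let $T(t)=\max\{-\lambda,\min\{\lambda,t/\epsilon\}\}$. The function $t/\epsilon-T(t)$ is $\epsilon^{-1}$-Lipschitz, so
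\[
b\mapsto(A+\kappa+\epsilon^{-1})^{-1}\big(F_\kappa+b/\epsilon-T(b)\big)
\]
is a strict contraction of $L^2$. Its fixed point $b_\epsilon$ lies in $W^{1,2}(M)$, and $h_\epsilon=T(b_\epsilon)$ satisfies
\[
(A+\kappa)b_\epsilon+h_\epsilon=F_\kappa,\qquad\text{that is,}\qquad(A+\kappa)(f-b_\epsilon)=h_\epsilon.
\]
Let $\Phi(t)=t^2$ for $|t|\le\lambda$ and $\Phi(t)=2\lambda|t|-\lambda^2$ otherwise. Since $\Phi$ is convex and $|h_\epsilon|\le\lambda$, Lemma~\ref{markov}(i) gives
\[
\int\Phi(F_\kappa)-\|h_\epsilon\|_2^2\ge2\langle h_\epsilon,F_\kappa-h_\epsilon\rangle=2\langle T(b_\epsilon),(A+\kappa)b_\epsilon\rangle\ge0.
\]
Now $\Phi(t)\le\min\{t^2,2\lambda|t|\}$, so by the choice of $\lambda$,
\[
\|h_\epsilon\|_2^2\le2\lambda mF_\kappa^{**}(m)+\int_m^\infty F_\kappa^*(t)^2\,dt\le m\lambda^2.
\]
Consequently,
\[
|\{|b_\epsilon|\ge\epsilon\lambda\}|=|\{|h_\epsilon|=\lambda\}|\le m,\qquad\|\nabla(f-b_\epsilon)\|_2\le\|h_\epsilon\|_2\le\lambda\sqrt m.
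\]
The functions $b_\epsilon=f-(A+\kappa)^{-1}h_\epsilon$ are bounded in $W^{1,2}(M)$. Along a sequence $\epsilon\to0$ they converge to some $b$ weakly and, by Rellich's theorem, almost everywhere. Fatou's lemma gives $|\{b\ne0\}|\le m$, and lower semicontinuity gives $\|\nabla(f-b)\|_2\le\lambda\sqrt m$. Take $g=f-b$.
\end{proof}

\begin{proof}[Proof of \eqref{norm}]
Hardy's inequality on $(0,\infty)$ and \eqref{up} give $\|F\|_p\lesssim\|\Lambda_f\|_p$. For the converse we use \eqref{down}. Hardy's inequality handles the term $F^{**}$. For the other term, since $p/2<1$,
\begin{align*}
\int_0^\infty\Big(\frac1m\int_m^\infty F^*(t)^2dt\Big)^{p/2}dm
&\lesssim\sum_{k\in\mathbb Z}2^k\sum_{j\ge k}2^{(j-k)p/2}F^*(2^j)^p\\
&\lesssim\sum_{j\in\mathbb Z}2^jF^*(2^j)^p\lesssim\|F\|_p^p.\qedhere
\end{align*}
\end{proof}

\section{From Lusin Approximation to Reverse Riesz}

\begin{proof}[Proof of Theorem~\ref{T1}]
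Clearly (i) implies (ii). Inserting $F^*(t)\le t^{-1/p}\|F\|_{(p,\infty)}$ in \eqref{down} gives $\Lambda_f(m)\lesssim m^{-1/p}\|F\|_{(p,\infty)}$, so (ii) implies (iii). Condition (iii) is visibly invariant under quasi-isometries. It remains to deduce (i) from (iii).

First, (iii) extends to every $u\in W^{1,2}(M)$ with $|\{u\ne0\}|<\infty$. Indeed, such a function lies in $W^{1,p}$. By cutting off and mollifying, it is a limit of test functions in both Sobolev norms, and \eqref{subadd} lets us pass to the limit.

Let $f\in C_c^\infty(M)$ and
\[
S=\sum_{k\in\mathbb Z}\big(2^{k\gamma}e_f(2^k)\big)^p.
\]
This sum is finite, because $e_f$ is bounded and vanishes for large $m$. By \eqref{norm}, we have to show $S\lesssim\|\nabla f\|_p^p$, and we may assume $S>0$. Choose decompositions $f=g_k+b_k$ in $W^{1,2}(M)$ such that $|\{b_k\ne0\}|\le2^k$ and the numbers $N_k=2^{k\gamma}\|\nabla g_k\|_2$ satisfy $\sum_kN_k^p\le2S$. The sets $\Omega_k=\bigcup_{j\le k}\{b_j\ne0\}$ increase with $k$, and $|\Omega_k|\le2^{k+1}$. The gradient of $b_k$ vanishes almost everywhere on $\{b_k=0\}$, so
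\begin{equation}\label{gradb}
\nabla b_k=(\nabla f-\nabla g_k)\one_{\Omega_k}.
\end{equation}

\begin{lemma}\label{sum}
For every finite $J\subset\mathbb Z$,
\[
\Big\|\sum_{j\in J}|\nabla g_j|\one_{\Omega_j}\Big\|_p\lesssim\Big(\sum_{j\in J}N_j^p\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{sum}]
On $\Omega_l\setminus\Omega_{l-1}$ only the indices $j\ge l$ contribute. By H\"older's inequality, the $L^p$ norm on this set is at most $2^\gamma\sum_{j\in J,\,j\ge l}2^{(l-j)\gamma}N_j$. Take the $\ell^p$ norm in $l$ and apply Young's inequality.
\end{proof}

Fix an integer $n\ge1$. The constants below do not depend on $n$. For $k\in\mathbb Z$, put
\[
u_k=\frac1n\sum_{i=1}^n(b_{k+i}-b_{k-i}),\qquad\text{so that}\qquad f=u_k+\frac1n\sum_{i=1}^ng_{k+i}+\frac1n\sum_{i=1}^nb_{k-i}.
\]
The last sum vanishes outside $\Omega_{k-1}$, which has volume at most $2^k$. By \eqref{subadd}, and by (iii) applied to $u_k$,
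\[
2^{k\gamma}e_f(2^{k+1})\le2^{k\gamma}e_{u_k}(2^k)+\frac1n\sum_{i=1}^n2^{-i\gamma}N_{k+i}\lesssim\|\nabla u_k\|_p+\frac1n\max_{|j-k|\le n}N_j.
\]
Next, \eqref{gradb} gives
\[
|\nabla u_k|\le|\nabla f|\one_{\Omega_{k+n}\setminus\Omega_{k-n}}+\frac1n\sum_{|j-k|\le n}|\nabla g_j|\one_{\Omega_j}.
\]
Together with Lemma~\ref{sum}, this yields
\[
\big(2^{k\gamma}e_f(2^{k+1})\big)^p\lesssim\int_{\Omega_{k+n}\setminus\Omega_{k-n}}|\nabla f|^p+n^{-p}\sum_{|j-k|\le n}N_j^p.
\]
Each point lies in $\Omega_{k+n}\setminus\Omega_{k-n}$ for at most $2n$ values of $k$. Summing over $k$, we arrive at
\[
S\le Cn\|\nabla f\|_p^p+Cn^{1-p}S.
\]
Since $p>1$ and $S<\infty$, the last term is absorbed when $n$ is large.
\end{proof}

\section{From Resistance to Reverse Riesz}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Theorem~\ref{T1}, we must show that \eqref{RC} is equivalent to condition (iii) of that theorem. Throughout, $f\in C_c^\infty(M)$ and $\|\nabla f\|_p=1$.

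\smallskip
\textit{Necessity.} Let $x,y$ be as in \eqref{RC} and $m=\frac12\min\{v(x),v(y)\}$. By (iii), $f=g+b$ with $|\{b\ne0\}|\le m$ and $\|\nabla g\|_2\lesssim m^{-\gamma}$. By density, $|g_{B_x}-g_{B_y}|\lesssim m^{-\gamma}\Res_2(x,y)$. Since $b$ vanishes on half of $B_x$, \eqref{poinc} and \eqref{lower} give
\[
|b_{B_x}|\lesssim\frac{s(x)}{v(x)}\int_{B_x}\big(|\nabla f|+|\nabla g|\big)\lesssim s(x)m^{-1/p}\lesssim m^{-\gamma}\Res_2(x,y).
\]
The same bound holds for $b_{B_y}$, and \eqref{RC} follows.

\smallskip
\textit{Sufficiency.} Fix $m>0$ and put $\lambda=m^{-1/p}$, so that $\lambda^{2-p}=\lambda^2m=m^{-2\gamma}$. Set
\[
a_i=f_{B_i},\qquad F=\sum_ia_i\psi_i,\qquad b=f-F,\qquad G(x)=\sup_{0<t\le50s(x)}|\nabla f|_{B(x,t)}.
\]
The functions $F$ and $b$ are Lipschitz with compact support, and $G$ vanishes outside a bounded set. Local doubling, the maximal theorem and the bounded overlap of the balls $100B_i$ give $\|G\|_p\lesssim1$. Since $\sum_i\psi_i=1$, \eqref{step} with $q=1$ shows that
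\begin{equation}\label{slow}
\frac{|F-f_{B_x}|}{s(x)}+|\nabla F|\lesssim|\nabla f|_{30B_x}\lesssim\min\{G(x),v(x)^{-1/p}\}\qquad\text{on }3B_x.
\end{equation}
By \eqref{subadd}, it suffices to prove the next two lemmas.

\begin{lemma}\label{local}
$e_b(Cm)\lesssim m^{-\gamma}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{local}]
This is the classical Lipschitz truncation. Telescoping \eqref{poinc} over shrinking balls, as in \cite[Section~3]{HK}, gives $|f(x)-f_{B_x}|\lesssim s(x)G(x)$ and
\[
|f(x)-f(z)|\lesssim d(x,z)\big(G(x)+G(z)\big)\qquad\text{if }d(x,z)\le s(x).
\]
By \eqref{slow}, the second bound holds for $b$ as well, and $|b|\lesssim sG$. If $d(x,z)>s(x)$, then $s(x)+s(z)\lesssim d(x,z)$. Therefore
\[
|b(x)-b(z)|\lesssim d(x,z)\big(G(x)+G(z)\big)\qquad\text{for all }x,z\in M.
\]
Thus $b$ is $C\lambda$-Lipschitz on $E=\{G\le\lambda\}$. The complement of $E$ is bounded and has volume $\lesssim\lambda^{-p}=m$. Let $\tilde b$ be a $C\lambda$-Lipschitz extension of $b|_E$ to $M$. It has compact support, and $|\nabla\tilde b|=|\nabla b|\lesssim G$ almost everywhere on $E$. Hence
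\[
\|\nabla\tilde b\|_2^2\lesssim\lambda^{2-p}\|G\|_p^p+\lambda^2m\lesssim m^{-2\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{global}
If \eqref{RC} holds, then $e_F(Cm)\lesssim m^{-\gamma}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{global}]
Let $I=\{i:v_i\le m\}$ and $\eta=\sum_{i\in I}\psi_i$. We have $v\lesssim m$ on $\{\eta>0\}$, so this set has volume $\lesssim m$ by \eqref{WVC}. On $\{\eta<1\}$ we have $v\gtrsim m$, so \eqref{slow} gives
\begin{equation}\label{outside}
\int_{\{\eta<1\}}|\nabla F|^2\lesssim\lambda^{2-p}\|G\|_p^p\lesssim m^{-2\gamma}.
\end{equation}
Let $J$ be the set of $i\in I$ such that $B_i$ meets some $B_j$ with $j\notin I$. Then $\nabla\eta=0$ almost everywhere outside $\bigcup_{i\in J}B_i$, and $v_i\simeq m$ for $i\in J$. By \eqref{WVC} and bounded overlap, $\#J\lesssim1$.

For $i,j\in J$ we choose $g_{ij}\in\mathbb R+C_c^\infty(M)$ such that
\begin{equation}\label{pair}
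\|\nabla g_{ij}\|_2\lesssim m^{-\gamma},\qquad\|g_{ij}-a_l\|_{L^2(B_l)}\lesssim s_lm^{-\gamma}\quad\text{for }l\in\{i,j\}.
\end{equation}
If $B_i$ meets $B_j$, the constant $a_i$ will do, by \eqref{step}. Otherwise, \eqref{RC} gives
\[
|a_i-a_j|\le\Res_p(x_i,x_j)\lesssim m^{-\gamma}\Res_2(x_i,x_j).
\]
Take an almost extremal function for $\Res_2(x_i,x_j)$, multiply it by a constant and add a constant. This produces $g_{ij}$ with means $a_i$ on $B_i$ and $a_j$ on $B_j$, and with $\|\nabla g_{ij}\|_2\lesssim m^{-\gamma}$. The second bound in \eqref{pair} then follows from \eqref{poinc}.

Now put $g=\max_{i\in J}\min_{j\in J}g_{ij}$, or $g=0$ if $J$ is empty. For $l\in J$ we have
\[
\min_{j\in J}g_{lj}\le g\le\max_{i\in J}g_{il}.
\]
Since $\#J\lesssim1$, \eqref{pair} and \eqref{slow} give $\|\nabla g\|_2\lesssim m^{-\gamma}$ and $\|g-F\|_{L^2(B_l)}\lesssim s_lm^{-\gamma}$ for $l\in J$. The function $\tilde F=F+\eta(g-F)$ is bounded and differs from $F$ on a set of volume $\lesssim m$. Its gradient is
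\[
\nabla\tilde F=(1-\eta)\nabla F+\eta\nabla g+(g-F)\nabla\eta.
\]
By \eqref{outside} and the bounds just obtained, each term has $L^2$ norm $\lesssim m^{-\gamma}$. In particular $\tilde F\in W^{1,2}(M)$.
\end{proof}

This completes the proof of Theorem~\ref{T2}.
\end{proof}

\begin{remark}
The curvature bound entered only through the local doubling and Poincar\'e inequalities of Section~\ref{S2}. The necessity of \eqref{RC} did not use \eqref{WVC}.
\end{remark}

\section{Application: proof of Theorem~\ref{T3}}\label{S6}

Assume \eqref{QD} and \eqref{VC}. For integers $k\ge0$ and $1<q\le2$, put
\begin{gather*}
A_k=\{2^k\le\rho<2^{k+1}\},\qquad V_k=V(2^k),\qquad w_{q,k}=2^kV_k^{-1/q},\\
I_q(k)=\Big(\sum_{j\le k}w_{q,j}^{q'}\Big)^{1/q'},\qquad J_q(k)=\Big(\sum_{j\ge k}w_{q,j}^{q'}\Big)^{1/q'}.
\end{gather*}
Consecutive terms $w_{q,k}$ are comparable. By reverse doubling, the pairs in \eqref{RC} satisfy $\rho(x)\simeq\rho(y)\simeq2^k$ for some $k$. By \eqref{lower}, such a pair satisfies \eqref{RC} as soon as
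\begin{equation}\label{easy}
\Res_p(x,y)\lesssim w_{p,k}.
\end{equation}

We estimate resistances by chaining. Suppose that $x$ and $y$ are joined by a path whose length in each $A_j$ is $\lesssim2^j$. Applying \eqref{step} along the path, and then H\"older's inequality, we get
\begin{equation}\label{chain}
|f_{B_x}-f_{B_y}|\lesssim\Big(\sum_{j:\ \text{the path meets }A_j}w_{q,j}^{q'}\Big)^{1/q'}\|\nabla f\|_q.
\end{equation}
We may join $x$ and $y$ to $o$ by geodesics. Under (RCE), we may also join each of them to infinity, where $f$ vanishes, along a ray $\tau$ with $\rho(\tau(t))\simeq2^k+t$. Hence
\begin{equation}\label{resup}
\Res_q(x,y)\lesssim\min\{I_q(k),J_q(k)\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}\,(i)]
If $p<\alpha(V)$, then $J_p(k)\lesssim w_{p,k}$. If $p>\beta(V)$, then $I_p(k)\lesssim w_{p,k}$. In both cases \eqref{easy} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}\,(ii)]
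By \cite{CJLL} and duality, we may assume $1<p<2$. Choose $R_0$ so that $M\setminus\overline{B(o,R_0)}$ has $\ell$ unbounded components $E_1,\dots,E_\ell$, with $c_i(t)\in E_i$ for $t>R_0$. By $(\mathrm{RCE}^*)$, every point with $r>R_0/\theta$ lies in some $E_i$. Moreover, two such points of the same $E_i$ with $r\simeq2^k$ are joined by a path of length $\lesssim2^k$ on which $r\simeq2^k$. Thus \eqref{easy} holds for pairs in the same end, and also for bounded $k$. This settles the case $\ell=1$.

Let $x$ and $y$ lie in different ends, with $x\in E_i$ and $k$ large. We claim that \eqref{resup} is then sharp. Test with a function that vanishes outside $E_i$, depends only on $r$ on $E_i$, and equals $1$ on $B_x$. Let it rise from $0$ to $1$ over the dyadic intervals between $R_0$ and $B_x$, and fall back to $0$ over a large finite number of dyadic intervals beyond $B_x$. On each side, take it linear on the $j$th interval, with increment proportional to $w_{q,j}^{q'}$. An increment $t$ on the $j$th interval contributes $\lesssim|t|^qw_{q,j}^{-q}$ to $\|\nabla f\|_q^q$. So, as the number of outer intervals grows, $\limsup\|\nabla f\|_q\lesssim I_q(k)^{-1}+J_q(k)^{-1}$. This proves the claim.

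Since $w_{p,j}=V_j^{-\gamma}w_{2,j}$ and $p'>2$, we always have $J_p(k)\le V_k^{-\gamma}J_2(k)$. Put $H_k=I_2(k)^2\simeq H(2^k)$. By Theorem~\ref{T2}, \eqref{RR} is therefore equivalent to
\begin{equation}\label{seq}
\min\{I_p(k),J_p(k)\}\lesssim Z_k:=V_k^{-\gamma}H_k^{1/2},\qquad k\ge0.
\end{equation}
Write $w_k=w_{p,k}$ and
\[
\pi_k=\frac{4^k}{V_kH_k}\in(0,1],\qquad W_k=\big(2^{-(2-p)k}H_k\big)^{1/p}.
\]
Then $w_k=\pi_k^{1/p}W_k$ and $Z_k=\pi_k^\gamma W_k$, so $w_k\le Z_k\le W_k$. Say that $W$ \emph{grows} if $W_l\gtrsim2^{\epsilon(l-k)}W_k$ for some $\epsilon>0$ and all $l\ge k$, and that it \emph{decays} if $1/W$ grows. These two cases are precisely $\alpha(H)>2-p$ and $\beta(H)<2-p$. We show that \eqref{seq} holds if and only if one of them occurs.

\smallskip
\textit{Suppose that \eqref{seq} holds.} We have $W_0=w_0$ and $W_l^p=2^{p-2}W_{l-1}^p+w_l^p$. Hence $W_l\le2^{-2\gamma}W_{l-1}+w_l$, and
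\[
\|W\|_{\ell^{p'}[k,N]}\lesssim W_k+\|w\|_{\ell^{p'}[k,N]}.
\]
If $J_p(0)=\infty$, then \eqref{seq} gives $I_p(k)\lesssim W_k$. The partial sums $S_k=\sum_{j\le k}W_j^{p'}$ then satisfy $S_k\lesssim W_k^{p'}=S_k-S_{k-1}$. So they increase geometrically, and $W$ grows. If $J_p(0)<\infty$, then $J_p(k)\lesssim I_p(k)$, and \eqref{seq} gives $J_p(k)\lesssim W_k$. The same argument, applied to the tails $\sum_{j\ge k}W_j^{p'}$, shows that $W$ decays.

\smallskip
\textit{Suppose that $W$ grows.} Then $I_p(k)\lesssim W_k$. Also, there is $n$ such that $H_k\ge2H_{k-n}$ for all $k\ge n$. By doubling, $H_k\le2\sum_{k-n<j\le k}4^j/V_j\lesssim4^k/V_k$. Thus $\pi_k\simeq1$ and $W_k\simeq Z_k$, which gives \eqref{seq}.

\smallskip
\textit{Suppose that $W$ decays.} Fix a small $\eta>0$. Given $k$, let $l\ge k$ be the first index with $\pi_l\ge\eta$, or $l=\infty$ if there is none. For $k<j<l$ we have $H_j\le H_{j-1}/(1-\eta)$. If $\eta$ is small in terms of $\gamma\nu_0$, reverse doubling gives, for some $\epsilon>0$,
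\[
w_j\le Z_j\lesssim2^{-\epsilon(j-k)}Z_k,\qquad k\le j<l.
\]
If $l<\infty$, then $Z_l\lesssim Z_k$ as well, because $H_{j+1}\le5H_j$ for all $j$. Hence $J_p(l)\lesssim W_l\le\eta^{-\gamma}Z_l\lesssim Z_k$. Altogether $J_p(k)\lesssim Z_k$, which gives \eqref{seq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}\,(iii)]
We glue two planes along a sparse sequence of necks, and use a circle factor to prescribe the volume growth.

Fix a smooth even function $a>0$ on $\mathbb R$ with $a(u)\ge|u|$, and $a(u)=|u|$ for $|u|\ge1$. The surface $du^2+a(u)^2d\omega^2$ consists of two copies of $\mathbb R^2$ joined by a neck at the origin. Let $R_1=100$ and $R_{j+1}\ge4^5R_j$. For each $j$, join the two copies by a further neck, centred at $(R_j,0)$ and obtained from the first by scaling by $R_j/10$. Call the resulting surface $N$. The natural projection $N\to\mathbb R^2$ is $1$-Lipschitz, and we let $t$ be its modulus. Equip $M=N\times\mathbb S^1$ with the metric $g_N+\phi(t)^2d\vartheta^2$. Here $\phi\ge1$ is smooth, constant on $[0,10]$ and on each $[R_j/2,2R_j]$, and
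\[
\nu-2\le t\phi'/\phi\le1,\qquad t^2|\phi''|\lesssim\phi.
\]
Take $o$ on the waist of the first neck, at the angle $\omega=\pi$. Then $\rho\simeq1+t$, the curvature is $O(\rho^{-2})$, and
\[
V(x,R)\simeq\begin{cases}R^2\min\{R,\phi(t(x))\},&R\le\rho(x),\\R^2\phi(R),&R\ge\rho(x).\end{cases}
\]
This gives \eqref{QD}, \eqref{VC}, \eqref{RD} and bounded geometry. The negative half-axes of the two sheets are rays from $o$. A point with $r=R$ large reaches one of them by moving inward to radius $R/C$, going around its own sheet and the circle factor, and moving out along the ray. So (RCE) holds, even with the path inside $\overline{B(o,R)}$, as \cite{He} requires.

List all pairs $(n,d)$ with $n\ge5$ an integer and $d\in[\nu,2)\cap(\nu+\frac1n\mathbb Z)$, and assign one pair to each even $j$. For this $j$, let $R_{j+1}=4^nR_j$, and let $\phi$ be a multiple of $t^{d-2}$ on $[4R_j,R_{j+1}/4]$. For odd $j$, take $R_{j+1}$ large and let $\phi$ increase enough to stay above $1$ throughout the next gap.

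Now fix $p\in[\nu,2)$. For every $n\ge5$ there is a pair with $p-\frac1n<d\le p$. In the corresponding gap, let $x$ and $y$ be the points of the two rays with $t=R:=2^nR_j$. Chaining through the neck at $R_j$ and using $d\le p<2$, we obtain from \eqref{chain}
\[
\Res_2(x,y)\lesssim RV(R)^{-1/2},
\]
uniformly in $n$. On the other hand, $V(t)t^{-p}\simeq V(R)R^{-p}$ throughout the gap. Take a function supported in $\{2R_j\le t\le R_{j+1}/2\}$ on the sheet of $x$, equal to $1$ for $R/2\le t\le2R$ and linear in $\log t$ on both sides. It satisfies $\|\nabla f\|_p^p\lesssim n^{1-p}V(R)R^{-p}$. Therefore
\[
\Res_p(x,y)\gtrsim n^{1/p'}RV(R)^{-1/p}.
\]
Letting $n\to\infty$ shows that \eqref{RC} fails.
\end{proof}

\begin{example}[Any interval can be exceptional]
Let $1\le a\le b\le2$. Equip $\mathbb R\times\mathbb S^1$ with the metric $dt^2+\phi(t)^2d\vartheta^2$, where $\phi$ is even and $t\phi'/\phi=d(t)-1$ for $t\ge1$. Choose $d$ with values in $[a,b]$ and $|td'|\lesssim1$, equal to $a$ and to $b$ alternately on intervals $[t_j,t_j^2]$ with $t_j\to\infty$. This surface has two ends and satisfies \eqref{QD}, \eqref{VC} and $(\mathrm{RCE}^*)$, with $V(R)\simeq R\phi(R)$. The integrand of $H$ with respect to $dt/t$ is comparable to $t/\phi(t)$, which has local growth exponent $2-d(t)$. Hence $\alpha(H)=2-b$ and $\beta(H)=2-a$. So \eqref{RR} fails exactly for $p\in[a,b]\cap(1,2)$.
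\end{example}

\begin{example}[Any finite set can be exceptional]
Let $M$ have $\ell$ ends $E_i=[1,\infty)\times\mathbb S^{n-1}$, with metrics $dt^2+t^{2(d_i-1)/(n-1)}g_{\mathbb S^{n-1}}$ and $1\le d_1\le\dots\le d_\ell\le n$. Then \eqref{QD} and \eqref{WVC} hold, although $M$ need not be doubling. The chains and test functions above apply in $E_i$ with $V_k=2^{kd_i}$, and pairs in the same end satisfy \eqref{RC}.

Let $x\in E_i$ and $y\in E_j$ with $i<j$ and $v(x)\simeq v(y)\simeq m$, so that $\rho(y)\lesssim\rho(x)\simeq m^{1/d_i}$. Chaining to infinity if $p<d_i$, and to $o$ if $p>d_i$, gives $\Res_p(x,y)\lesssim\rho(x)m^{-1/p}$. By \eqref{lower}, \eqref{RC} holds for such a pair. If $p=d_i<2$, then
\[
\Res_2(x,y)\lesssim\rho(x)m^{-1/2},\qquad\Res_p(x,y)\gtrsim(\log m)^{1/p'}\rho(x)m^{-1/p}.
\]
So \eqref{RR} fails exactly for $p\in\{d_1,\dots,d_{\ell-1}\}\cap(1,2)$.
\end{example}

\section{The Riesz Transform at the Endpoint}

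We keep the notation $A_k$, $V_k$, $E_i$ of Section~\ref{S6}, and recall two facts from \cite{C} that hold under the assumptions of Theorem~\ref{T4}. First, the heat kernel satisfies
\begin{equation}\label{heat}
p_t(x,y)+t|\partial_tp_t(x,y)|+\min\{\sqrt t,\rho(x)\}|\nabla_xp_t(x,y)|\lesssim\frac{e^{-d(x,y)^2/ct}}{V(x,\sqrt t)}.
\end{equation}
See \cite[Theorem~2.4 and Section~3.3]{C}. We have written $\rho(x)$ for $r(x)$, since the Li--Yau estimate used there applies on $B(x,\rho(x)/2)$. Second, fix a large $\kappa\ge2^{10}$ and let $T$ be the operator with kernel
\[
T(x,y)=\one_{\{r(y)\ge\kappa r(x)\}}\nabla_xK(x,y),\qquad K(x,y)=\int_0^\infty p_t(x,y)\frac{dt}{\sqrt{\pi t}}.
\]
Then $\nabla\Delta^{-1/2}-T$ is bounded on $L^p$ for all $2<p<\infty$; see \cite[Propositions~4.1 and~4.2]{C}.

\begin{proof}[Proof of Theorem~\ref{T4}]
By interpolation, only $T$ has to be estimated. The proof in \cite{He} uses a bound for $\nabla_xK$ on each annulus separately. We show that the contributions of the annuli are summable.

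Let $F$ be bounded and supported in a ball $B=B(x,R)$ with $R\ge s(x)$, and let $w=\int_0^\infty e^{-t\Delta}F\,dt$. By \eqref{heat} and $(\mathrm{RD}_\nu^o)$, we have $|e^{-t\Delta}F|\lesssim\|F\|_\infty\min\{1,(R^2/t)^{\nu/2}\}$ on $B$. The gradient obeys the same bound divided by $\min\{\sqrt t,\rho\}$. Since $\nu>2$, we obtain $\Delta w=F$ and $|w|\lesssim R^2\|F\|_\infty$ on $B$. If $B=B_x$, then also $|\nabla w|\lesssim R\|F\|_\infty$ on $B$.

Now let $u\ge0$ be smooth on $B_x$, and take $F=\one_{B_x}\Delta u$. The Cheng--Yau gradient estimate \cite{CY}, applied to the nonnegative harmonic function $u-w+\sup_{B_x}|w|$, gives
\begin{equation}\label{CY}
\rho(x)|\nabla u(x)|\lesssim u(x)+\rho(x)^2\sup_{B_x}|\Delta u|.
\end{equation}

\begin{lemma}\label{BV}
Let $u$ be smooth on $B(o,R)$, with $|u|\lesssim1$ and $|\Delta u|\lesssim R^{-2}$. Then
\[
\sum_{k:\ 2^{k+3}\le R}2^k\sup_{A_k}|\nabla u|\lesssim1.
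\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{BV}]
Let $w$ be the potential of $F=CR^{-2}\one_{B(o,R)}$ with $C$ large. Then $u$ is the difference of $u-w$ and $-w$, which are subharmonic and satisfy the same bounds as $u$. So we may assume that $u$ is subharmonic.

Fix an end $E_i$. For $R_0/\theta<2^k<R$, let $M_k$ be the maximum of $u$ on $E_i\cap\partial B(o,2^k)$. By the maximum principle, $u\le\max\{M_j,M_l\}$ on $E_i\cap\{2^j\le r\le2^l\}$. Thus $(M_k)$ is first nonincreasing and then nondecreasing, and
\[
\sum_k|M_{k+1}-M_k|\lesssim1.
\]
By $(\mathrm{RCE}^*)$, there is a fixed $n$ with the following property for large $k$. Any two points of $E_i\cap\{2^{k-1}\le r\le2^{k+1}\}$ are joined by a path of length $\lesssim2^k$ along which the balls $B_z$ stay in $E_i\cap\{2^{k-n}<r<2^{k+n}\}$. If $2^{k+n}<R$, the function $U=\max\{M_{k-n},M_{k+n}\}-u$ is nonnegative on the latter set. Start from a point where $M_k$ is attained, and integrate \eqref{CY} for $U$ along such a path. Gr\"onwall's lemma, followed by \eqref{CY} once more, gives
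\[
2^k\sup_{E_i\cap A_k}|\nabla u|\lesssim|M_{k-n}-M_k|+|M_{k+n}-M_k|+4^kR^{-2}.
\]
The right side has a bounded sum over $k$. Only boundedly many $k$ remain, and for each of them we apply \eqref{CY} to $u+C$.
\end{proof}

Fix $y\ne o$ and put $R=r(y)/2$. By \eqref{heat}, doubling and $(\mathrm{RD}_\nu^o)$,
\[
K(x,y)\lesssim\frac R{V(R)},\qquad|\Delta_xK(x,y)|\lesssim\frac1{RV(R)},\qquad x\in B(o,R).
\]
Suppose that $r(y)\ge2^{10}$. Then $T(\cdot,y)$ is supported in the union of the $A_k$ with $2^{k+3}\le R$. For these $k$, $(\mathrm{RD}_\nu^o)$ gives $2^{-k}|A_k|^{1/\nu}\lesssim V(R)^{1/\nu}/R$. Since $L^{\nu,1}$ is normable, Lemma~\ref{BV} yields
\[
\|T(\cdot,y)\|_{(\nu,1)}\lesssim\sum_{2^{k+3}\le R}|A_k|^{1/\nu}\sup_{A_k}|\nabla_xK(\cdot,y)|\lesssim V(r(y))^{-1/\nu'}.
\]
If $r(y)<2^{10}$, then \eqref{heat} directly gives $|T(x,y)|\lesssim V(R)^{-1}\one_{B(o,R)}(x)$, and the same bound follows. Finally, $V(r(\cdot))^{-1/\nu'}$ belongs to $L^{\nu',\infty}$. Minkowski's inequality and H\"older's inequality in Lorentz spaces therefore give
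\[
\|Tf\|_{(\nu,1)}\lesssim\int_M|f(y)|\,V(r(y))^{-1/\nu'}\,dy\lesssim\|f\|_{(\nu,1)}.\qedhere
\]
\end{proof}

\end{document}
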